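\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.76,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Assumption}{Assumption}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ud}{\mathrm d}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HYP}[1]{\textup{(\textbf{H#1})}}
\DeclareMathOperator{\dv}{div}

\title[Obstructions to regularization by common noise]
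{Obstructions to regularization by common noise for McKean--Vlasov equations in dimension two and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask whether a common noise can restore uniqueness for all McKean--Vlasov equations with a H\"older continuous drift, as Brownian motion does for ordinary differential equations. On the torus of dimension $d\ge2$, the answer is negative for every noise in the two standard classes: Lipschitz coefficients, or coefficients that are H\"older in space and Lipschitz in the measure with a non-degenerate idiosyncratic part. The common noise may be infinite dimensional. For each such noise we construct an autonomous H\"older drift for which uniqueness in law fails. The drift can be taken Lipschitz in space when $d\ge4$, and its H\"older exponent in the measure can be taken to tend to one as $d\to\infty$. We also determine the best small time rate at which a Markov semigroup on the Wasserstein space, moving at diffusive speed, can map bounded functions to Lipschitz functions. It is $t^{-(d+2)/4}$, up to a logarithm when $d=2$. In particular, it is never integrable for $d\ge2$.
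\end{abstract}

\maketitle

\noindent\textbf{Keywords:} McKean--Vlasov equation; common noise; regularization by noise; Wasserstein space; strong Feller property.

\smallskip
\noindent\textbf{MSC Classification (2020):} Primary 60H50; secondary 60H15, 60J35, 60K35.

\section{Introduction}

The theory of regularization by noise studies differential equations that are ill-posed but become well-posed under a random forcing. Its model results are due to Zvonkin \cite{Zv} and Veretennikov \cite{Ve}: once a Brownian motion is added, an ordinary differential equation with a bounded drift has a unique solution. The same noise works for all drifts. One explanation is that the heat semigroup maps bounded functions to Lipschitz functions with a constant, $t^{-1/2}$, that is integrable at $t=0$. Integrable gradient bounds also underlie the extension to Hilbert spaces by Da Prato and Flandoli \cite{DPF}.

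For McKean--Vlasov equations, independent noises acting on the particles are not enough, see \cite{Sch,De}. If the drift is $f(\E[X_t])$, for instance, the mean solves $\dot m=f(m)$ whether or not a Brownian motion is added. The law itself has to be randomized, and this is what a \emph{common} noise does. One is led to equations of the form
\begin{equation}\label{eq:mkv}
\ud X_t=b(X_t,\mu_t)\,\ud t+\Bigl[b_0(X_t,\mu_t)\,\ud t+\sigma(X_t,\mu_t)\,\ud B_t+\sum_{k\ge1}\sigma^0_k(X_t,\mu_t)\,\ud B^{0,k}_t\Bigr],
\end{equation}
where $\mu_t$ is the conditional law of $X_t$ given the common randomness. We call the bracket \emph{the noise}, and $b$ \emph{the drift}.

Several positive results are known. Delarue \cite{De} restored uniqueness to mean field games by an infinite dimensional forcing in a space of random variables. On the real line, Marx \cite{Ma} obtained well-posedness for drifts that are $\mathcal C^2$ in space and only bounded and measurable in the measure. Cardaliaguet and Jourdain \cite{CJ} treated an additive common noise when the irregular dependence on the law is through the conditional expectation. Again on the line, Delarue and Hammersley \cite{DH} constructed a semigroup that maps bounded functions to Wasserstein--Lipschitz functions at an integrable rate, see also \cite{DLP}. They left the extension to $d\ge2$ open. In higher dimension, second-order operators on the Wasserstein space have been studied by means of Dirichlet forms, see \cite{DS,DMS}. To our knowledge, two basic questions have remained unanswered for $d\ge2$.
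\begin{enumerate}
\item Is there a noise for which \eqref{eq:mkv} is well-posed for every H\"older drift?
\item Is there a noise whose semigroup has an integrable Lipschitz smoothing rate?
\end{enumerate}

Our aim is to answer both questions in the negative. For the first one, we consider any noise whose coefficients are $\alpha$-H\"older in space and Lipschitz in the measure. When $\alpha<1$, we also require $\sigma$ to be non-degenerate. For every
\[
0<s<\tfrac d2+\alpha-1,
\]
we construct a drift, of class $\mathcal C^s$ in space and H\"older of exponent $s/(s+2)$ in the measure, for which \eqref{eq:mkv} has two solutions with different laws. For the second question, we assume only that the process moves a distance $O(\sqrt t)$ in time $t$, which is true for \eqref{eq:mkv} whenever the coefficients are bounded. The smoothing constant is then at least of order $t^{-(d+2)/4}$. We show that this exponent is attained.

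Both obstructions come from counting degrees of freedom. At scale $h$, a measure has $h^{-d}$ of them. We combine them, with random signs, into a single linear observable. The signs are independent of the noise, so that in time $t\le h^2$ the noise moves this observable by no more than about $\sqrt t\,h^{d/2+\alpha}$. A drift of amplitude $A$ built from the same signs moves it by $At$. A drift with $A\gg h^{d/2+\alpha-1}$ can therefore write one bit into the measure. We let each scale copy the bit stored at the next finer scale. A bit then travels from infinitely small scales to a fixed scale in finite time, and its two values produce two solutions.

Transferring information along a sequence of times that accumulates at zero goes back to Tsirelson's example \cite{Ts} and, as a transfer between spatial scales, to Lorenz's inverse cascade of errors \cite{Lo}. For the lower bound on the smoothing rate we use a hypercube of densities, as in Assouad's method \cite{As} and its Wasserstein version \cite{NB}, together with a fingerprinting argument in the manner of \cite{Ta,DSSUV}. Related trade-offs between privacy and Wasserstein accuracy appear in \cite{BSV}, where the inputs are compared in total variation. The process that attains the optimal rate is of $\Xi$-Fleming--Viot type, see \cite{BBMST}.

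Section \ref{se:setup} contains the assumptions and the statements. In Section \ref{se:small} we estimate the effects of the noise and of a small drift on an oscillating observable. The non-unique solutions are constructed in Section \ref{se:cascade}, and smoothing rates are studied in Section \ref{se:smoothing}. Two technical arguments are postponed to the Appendix.

\section{General set-up and statement of the results}\label{se:setup}

Let $\T^d=\R^d/\mathbb Z^d$, with Lebesgue measure $\Leb$. We write $\cP$ for the compact space of probability measures on $\T^d$, $W_p$ for the Wasserstein distances, $1\le p\le\infty$, and $\TV(P,Q)=\sup_E|P(E)-Q(E)|$. In \eqref{eq:mkv}, $B$ is a $d$-dimensional Brownian motion and $B^0=(B^{0,k})_{k\ge1}$ is a sequence of real Brownian motions, all of them independent. The coefficients $b$, $b_0$, $\sigma$ and $\sigma^0=(\sigma^0_k)_k$ are defined on $\T^d\times\cP$. They take values in $\R^d$, $\R^d$, $\R^{d\times d}$ and $\ell^2(\mathbb N;\R^d)$ respectively. All the corresponding Hilbert norms are denoted by $|\cdot|$.

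\subsection{Notion of solution}
As in \cite{HSS}, the flow of measures of a weak solution need not be adapted to $B^0$.

\begin{Definition}\label{def:weak}
A weak solution of \eqref{eq:mkv} is a continuous adapted process $(X,\mu,B,B^0)$ on a filtered probability space such that
\begin{enumerate}
\item[(i)] $B$ and $B^0$ are independent Brownian motions for the filtration;
\item[(ii)] $(X_0,B)$ is independent of $(B^0,\mu)$;
\item[(iii)] for each $t$, $\mu_t$ is the conditional law of $X_t$ given $(B^0,\mu)$;
\item[(iv)] equation \eqref{eq:mkv} holds.
\end{enumerate}
\end{Definition}

When all the coefficients are Lipschitz in $(x,\mu)$, Picard iteration gives a strong solution, for which $\mu$ is adapted to $B^0$, see \cite{KX}. By Gronwall's lemma, every weak solution then coincides with it.

\subsection{Assumptions}
We fix $\alpha\in(0,1]$ and $L\ge1$.

\begin{Assumption}[\textbf{H0}]
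For $G$ equal to $b_0$, $\sigma$ or $\sigma^0$, and for all $x,y\in\T^d$ and $\mu,\nu\in\cP$,
\[
|G(x,\mu)|\le L,\qquad |G(x,\mu)-G(y,\nu)|\le L\bigl(|x-y|^\alpha+W_1(\mu,\nu)\bigr).
\]
\end{Assumption}

\begin{Assumption}[\textbf{H1}]
Either $\alpha=1$, or $\sigma\sigma^\dagger\ge L^{-1}I_d$ everywhere.
\end{Assumption}

No structure is imposed on $\sigma^0$, and its size is arbitrary. The assumptions cover additive common noise, all Lipschitz models with or without idiosyncratic noise, and Gaussian transport noises of any positive H\"older regularity combined with an idiosyncratic Brownian motion.

\subsection{Main results}

\begin{Theorem}\label{thm:peano}
Assume \HYP0 and \HYP1. Let $0<s<d/2+\alpha-1$ and $\eta\in(0,1)$. There exists $b:\T^d\times\cP\to\R^d$ with
\begin{equation}\label{eq:breg}
\sup_{\mu}\|b(\cdot,\mu)\|_{\mathcal C^s}\le\eta,\qquad
\sup_x|b(x,\mu)-b(x,\nu)|\le\eta\,W_1(\mu,\nu)^{s/(s+2)},
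\end{equation}
for which \eqref{eq:mkv} has two weak solutions whose flows $\mu^+$ and $\mu^-$ satisfy $\mu_0^+=\mu_0^-=\Leb$ and, for some $T>0$,
\[
\TV\bigl(\mathrm{Law}(\mu_t^+),\mathrm{Law}(\mu_t^-)\bigr)\ge1-\eta,\qquad 0<t\le T.
\]
\end{Theorem}

\begin{Remark}
For $d\ge2$, the range of $s$ is non-empty whatever the value of $\alpha$. For $d\ge3$ one may always take $s=d/2-1$, and the exponent in the measure is then $(d-2)/(d+2)$. For $d=1$, the theorem applies when $\alpha>1/2$. We do not claim that the threshold $d/2+\alpha-1$ is optimal.
\end{Remark}

The next statement involves no equation. Let $\cS\subset\cP$ be the set of measures having a smooth density with values in $[1/2,3/2]$.

\begin{Theorem}\label{thm:lower}
There exist $C,r_0>0$, depending only on $d$, with the following property. Let $K$ be a Markov kernel on $\cP$ and $r\in(0,r_0]$ be such that
\[
\int_\cP W_1(\mu,\nu)\,K(\mu,\ud\nu)\le r,\qquad \mu\in\cS.
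\]
Then there are $\mu,\mu'\in\cS$ with
\[
W_\infty(\mu,\mu')\le Cr^{1+d/2}\qquad\text{and}\qquad \TV\bigl(K(\mu,\cdot),K(\mu',\cdot)\bigr)\ge\tfrac18 .
\]
\end{Theorem}

We say that a measurable Markov semigroup $(P_t)_{t\ge0}$ on $\cP$ is \emph{diffusive} if, for some $C$,
\begin{equation}\label{eq:speed}
\int_\cP W_1(\mu,\nu)\,P_t(\mu,\ud\nu)\le C\sqrt t,\qquad t>0,\ \mu\in\cS.
\end{equation}
Any semigroup generated by solutions of \eqref{eq:mkv} with bounded coefficients is diffusive, because $\E[W_1(\mu_t,\mu_0)]\le\E|X_t-X_0|$.

\begin{Corollary}\label{cor:rate}
Let $(P_t)$ be diffusive and $p\in[1,\infty]$. There is $c>0$ such that, for all small $t$,
\[
\sup_{\|\varphi\|_\infty\le1}\ \sup_{\mu\ne\mu'\in\cS}\frac{|P_t\varphi(\mu)-P_t\varphi(\mu')|}{W_p(\mu,\mu')}\ge c\,t^{-(d+2)/4}.
\]
If the resolvent $\int_0^\infty e^{-t}P_t\,\ud t$ is a bounded operator from bounded Borel functions to $\vartheta$-H\"older functions for $W_p$, then $\vartheta\le4/(d+2)$.
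\end{Corollary}

Thus an analogue of the process of \cite{DH} on $\T^d$, $d\ge2$, with an integrable smoothing rate, would have to violate \eqref{eq:speed}. The exponent $(d+2)/4$ is optimal for every $p\ge2$:

\begin{Theorem}\label{thm:upper}
For $d\ge2$, there is a Feller semigroup on $\cP$ that satisfies \eqref{eq:speed} for all $\mu\in\cP$ and such that, for $t\in(0,1/2]$ and $\mu,\nu\in\cP$,
\[
\TV\bigl(P_t(\mu,\cdot),P_t(\nu,\cdot)\bigr)\le C\,W_2(\mu,\nu)\times
\begin{cases}t^{-(d+2)/4},&d\ge3,\\ t^{-1}\log(1/t),&d=2.\end{cases}
\]
\end{Theorem}

The process constructed for Theorem \ref{thm:upper} has jumps. It is not of the form \eqref{eq:mkv}.

\subsection{Frequently used notation}
We write $\la\mu,f\ra=\int f\,\ud\mu$ and $\|\cdot\|$ for the norm of $L^2(\T^d)$. For $u$ of mean zero, $\|u\|_{-1}=\|(-\Delta)^{-1/2}u\|$. By duality, two densities satisfy $W_1(\rho,\rho')\le\|\rho-\rho'\|_{-1}$. We let
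\[
a=\sigma\sigma^\dagger+\sum_k\sigma^0_k\otimes\sigma^0_k .
\]
This matrix satisfies the bounds in \HYP0, with another constant.

We fix $\psi\in\mathcal C_c^\infty((0,1)^d)$ with $\int\psi=0$ and $\int|\nabla\psi|^2=1$. When $1/h$ is an integer, $\T^d$ is divided into the cubes $Q_i=h(i+[0,1)^d)$, $i\in I_h=\{0,\dots,1/h-1\}^d$. For $e\in\R^{I_h}$, we set
\[
\psi_{h,i}(x)=h\,\psi(x/h-i),\qquad \Psi_{h,e}=\sum_{i\in I_h}e_i\,\psi_{h,i}.
\]
The supports being disjoint,
\begin{equation}\label{eq:Psi}
\|\nabla^j\Psi_{h,e}\|_\infty\le C_j\,h^{1-j}\max_i|e_i|,\qquad
\int|\nabla\Psi_{h,e}|^2=1\ \text{ if } e\in\{-1,1\}^{I_h}.
\end{equation}
By \emph{random signs} we mean independent uniform variables on $\{-1,1\}$, independent of $(X_0,B,B^0)$.

\section{Fluctuations and response at small scales}\label{se:small}

In this section we assume \HYP0 and \HYP1, and we take $b$ Lipschitz in $(x,\mu)$ with $|b|\le1$. We also assume that all the coefficients have bounded $x$-derivatives of every order. These extra assumptions are qualitative: \emph{the constants $C$ depend only on $d$, $\alpha$, $L$ and $\psi$.}

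Let $(X,\mu)$ be the strong solution of \eqref{eq:mkv} with $X_0\sim\Leb$. Let $(\bar X,\bar\mu)$ be the solution with the same $(X_0,B,B^0)$ and with $b=0$. Applying It\^o's formula and conditioning on $B^0$, we get, for smooth $f$,
\begin{equation}\label{eq:fp}
\ud\la\mu_t,f\ra=\bigl\la\mu_t,(b+b_0)\cdot\nabla f+\tfrac12a:\nabla^2f\bigr\ra\,\ud t+\sum_k\la\mu_t,\sigma^0_k\cdot\nabla f\ra\,\ud B^{0,k}_t,
\end{equation}
where the coefficients are evaluated at $\mu_t$. The same holds for $\bar\mu$, without $b$.

\subsection{Effect of the noise}

\begin{Lemma}\label{lem:noise}
If $e$ is a family of random signs and $T\le h^2$, then
\[
\E\Bigl[\sup_{t\le T}|\la\bar\mu_t,\Psi_{h,e}\ra|^2\Bigr]\le C\,T\,h^{d+2\alpha}.
\]
\end{Lemma}

\begin{proof}
\textit{First step.} Fix $t\le h^2$ and $i\in I_h$. Let $g$ be a smooth function supported in $Q_i$, with mean zero, $|g|\le1$ and $|\nabla g|\le1/h$. We claim that
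\begin{equation}\label{eq:cell}
\|\bar\mu_t(Q_i)\|_{L^2(\P)}\le Ch^d,\qquad \|\la\bar\mu_t,g\ra\|_{L^2(\P)}\le Ch^{d+\alpha}.
\end{equation}
Let $\bar X^x$ solve the equation of $\bar X$, with the flow $\bar\mu$ frozen, starting from $x$. Then $\bar\mu_t=\int\P(\bar X_t^x\in\cdot\,|B^0)\,\ud x$. Put $x_i=hi$, $w(x)=1+|x-x_i|/h$ and
\[
\xi_t=\int_0^tb_0(x_i,\bar\mu_r)\,\ud r+\int_0^t\sigma(x_i,\bar\mu_r)\,\ud B_r+\sum_k\int_0^t\sigma_k^0(x_i,\bar\mu_r)\,\ud B_r^{0,k}.
\]
Since the coefficients are bounded, the displacements $\bar X^x_t-x$ and $\xi_t$ have $L^q(\P)$ norms at most $C_qh$, for every $q<\infty$. Therefore
\begin{equation}\label{eq:tail}
\P(\bar X^x_t\in Q_i)+\P(x+\xi_t\in Q_i)\le C_q\,w(x)^{-q}.
\end{equation}
By the inequalities of Minkowski and Jensen, $\|\bar\mu_t(Q_i)\|_{L^2(\P)}\le\int\P(\bar X^x_t\in Q_i)^{1/2}\ud x$. This gives the first bound in \eqref{eq:cell}.

Next, \HYP0 and the Burkholder--Davis--Gundy inequality yield
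\[
\|\bar X_t^x-x-\xi_t\|_{L^4(\P)}\le C\sqrt t\,\bigl(|x-x_i|+\sqrt t\bigr)^\alpha\le Ch^{1+\alpha}w(x).
\]
As $\xi_t$ does not depend on $x$, we have $\int g(x+\xi_t)\,\ud x=0$. Moreover, $g(\bar X^x_t)-g(x+\xi_t)$ vanishes outside the two events in \eqref{eq:tail}. By H\"older's inequality, for $q$ large,
\[
\|\la\bar\mu_t,g\ra\|_{L^2(\P)}\le\int\|g(\bar X^x_t)-g(x+\xi_t)\|_{L^2(\P)}\,\ud x
\le Ch^\alpha\int w(x)^{1-q/4}\,\ud x\le Ch^{d+\alpha}.
\]

\textit{Second step.} Let $G$ be $b_0$, $a$ or $\sigma^0$. On $Q_i$, we have $|G(\cdot,\bar\mu_t)-G(x_i,\bar\mu_t)|\le Ch^\alpha$. Hence \eqref{eq:cell} gives
\[
\bigl\|\la\bar\mu_t,G(\cdot,\bar\mu_t)\,g\ra\bigr\|_{L^2(\P)}\le Ch^{d+\alpha}.
\]
Up to a constant factor, this applies to the entries of $\nabla\psi_{h,i}$ and of $h\nabla^2\psi_{h,i}$. Since $\bar\mu$ is independent of $e$, the contributions of the $h^{-d}$ cubes to each integrand in \eqref{eq:fp}, with $f=\Psi_{h,e}$, are orthogonal in $L^2(\P)$. The $\ud t$ integrand thus has second moment at most $Ch^{d+2\alpha-2}$. The martingale integrand has second moment at most $Ch^{d+2\alpha}$. As $\la\bar\mu_0,\Psi_{h,e}\ra=0$, Doob's inequality bounds the expectation in the statement by $C(T^2h^{-2}+T)h^{d+2\alpha}$.
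\end{proof}

\subsection{Effect of a small drift}
We now show that, on time intervals much shorter than $h^2$, the noise cannot cancel the action of $b$ on $\Psi_{h,e}$. What matters is that the error is proportional to the amplitude of $b$.

\begin{Lemma}\label{lem:response}
Let $e\in\{-1,1\}^{I_h}$ be deterministic, $\Psi=\Psi_{h,e}$, $0<T\le h^2$ and $A>0$. Let $\tau$ be a stopping time for the filtration of $B^0$ such that $\|b(\cdot,\mu_t)\|_\infty\le A$ for $t<\tau\wedge T$. There is a stopping time $\zeta$, which depends neither on $b$ nor on $e$, such that $\P(\zeta\le T)\le CT$ and
\[
\E\biggl[\sup_{t\le T\wedge\tau\wedge\zeta}\Bigl|\la\mu_t-\bar\mu_t,\Psi\ra-\int_0^t\la\mu_r,b(\cdot,\mu_r)\cdot\nabla\Psi\ra\,\ud r\Bigr|^2\biggr]
\le CA^2T^2\Bigl(\frac{T}{h^2}+h^{2\alpha}\Bigr).
\]
\end{Lemma}

\begin{proof}
Write $T'=T\wedge\tau\wedge\zeta$. It is enough to find $\zeta$ and a process $D\ge0$ with two properties. First,
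\begin{equation}\label{eq:D1}
\E\int_0^{T'}D_t^2\,\ud t\le CA^2T^2\bigl(Th^{-2}+h^{2\alpha}\bigr).
\end{equation}
Second, for $G\in\{b_0,a,\sigma^0\}$ and every $g$ with $|g|\le1$ and $|\nabla g|\le1/h$,
\begin{equation}\label{eq:D2}
\bigl|\la\mu_t,G(\cdot,\mu_t)g\ra-\la\bar\mu_t,G(\cdot,\bar\mu_t)g\ra\bigr|\le CD_t .
\end{equation}
Indeed, by \eqref{eq:fp} and \eqref{eq:Psi}, the quantity to be estimated is then an It\^o process starting from zero, with drift bounded by $CD_t/h$ and martingale integrand bounded by $CD_t$. Since $T\le h^2$, the result follows from the Cauchy--Schwarz and Doob inequalities.

\smallskip
\textit{First step: the case $\alpha=1$.} We take $\zeta=\infty$ and $D_t=W_1(\mu_t,\bar\mu_t)/h$. Then \eqref{eq:D2} follows from \HYP0. The event $\{t<\tau\}$ depends on $B^0$ only, so
\[
\E\bigl[\mathbf 1_{\{t<\tau\}}W_1(\mu_t,\bar\mu_t)^2\bigr]\le\E|X_{t\wedge\tau}-\bar X_{t\wedge\tau}|^2 .
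\]
We treat $b$ as a source term bounded by $A$. Gronwall's lemma then bounds the right-hand side by $CA^2T^2$ for $t\le T$, and \eqref{eq:D1} follows.

\smallskip
\textit{Second step: an energy inequality in the non-degenerate case.} From now on, $\sigma\sigma^\dagger\ge L^{-1}I_d$. We show in Subsection \ref{app:energy} that $\mu_t$ and $\bar\mu_t$ have densities $\rho_t$ and $\bar\rho_t$ in $L^2(\Omega\times[0,1]\times\T^d)$. We also prove there the following inequality. Let $u$ have mean zero and solve
\begin{equation}\label{eq:lin}
\ud u=\Bigl[\tfrac12\sum_{i,j}\partial^2_{ij}(a_{ij}u+F_{ij})-\dv f\Bigr]\ud t-\sum_k\dv(\sigma_k^0u+g_k)\,\ud B^{0,k},
\end{equation}
with $u,F,f,g$ square integrable, and with $a,\sigma^0$ evaluated along the same adapted flow of measures. Then, for some $\lambda=\lambda(L)>0$ and some local martingale $M$,
\begin{equation}\label{eq:energy}
\ud\|u\|_{-1}^2\le\Bigl[-2\lambda\|u\|^2+C\bigl(\|u\|_{-1}^2+\|F\|^2+\|g\|^2\bigr)+2\|f\|\,\|u\|_{-1}\Bigr]\ud t+\ud M .
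\end{equation}

We first apply it to $u=\bar\rho-1$, with $F=a$, $g=\sigma^0$ and $f=b_0(u+1)$. Young's inequality, localization and Gronwall's lemma give
\begin{equation}\label{eq:L2}
\E\int_0^T\|\bar\rho_t\|^2\,\ud t\le CT .
\end{equation}
We define $\zeta=\inf\{t:\int_0^t\|\bar\rho_r\|^2\ud r\ge1\}$, so that $\P(\zeta\le T)\le CT$.

\smallskip
\textit{Third step.} The difference $u=\rho-\bar\rho$ solves \eqref{eq:lin}, with $a,\sigma^0$ evaluated at $\mu_t$ and
\begin{gather*}
F=\bigl(a(\mu_t)-a(\bar\mu_t)\bigr)\bar\rho,\qquad g=\bigl(\sigma^0(\mu_t)-\sigma^0(\bar\mu_t)\bigr)\bar\rho,\\
f=(b+b_0)(\mu_t)\,u+\bigl(b_0(\mu_t)-b_0(\bar\mu_t)\bigr)\bar\rho+b(\mu_t)\bar\rho .
\end{gather*}
We use $W_1(\mu_t,\bar\mu_t)\le\|u_t\|_{-1}$, $\|\bar\rho\|\ge1$ and $2A\|\bar\rho\|\|u\|_{-1}\le T^{-1}\|u\|_{-1}^2+A^2T\|\bar\rho\|^2$. Up to time $T'$, \eqref{eq:energy} becomes
\[
\ud\|u\|_{-1}^2\le\Bigl[-\lambda\|u\|^2+\bigl(C\|\bar\rho\|^2+T^{-1}\bigr)\|u\|_{-1}^2+A^2T\|\bar\rho\|^2\Bigr]\ud t+\ud M .
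\]
We multiply by $\exp(-\int_0^t(C\|\bar\rho_r\|^2+T^{-1})\ud r)$, which lies in $[e^{-C-1},1]$ up to time $T'$. Since $u_0=0$, \eqref{eq:L2} gives
\[
\sup_{t\le T}\E\|u_{t\wedge T'}\|_{-1}^2+\E\int_0^{T'}\|u_t\|^2\,\ud t\le CA^2T^2 .
\]
Hence $D_t=h^{-1}\|u_t\|_{-1}+h^\alpha\|u_t\|$ satisfies \eqref{eq:D1}.

It remains to check \eqref{eq:D2}. Changing the measure argument of $G$ costs at most $C\|u_t\|_{-1}$. Let $G_h$ be a mollification of $G(\cdot,\mu_t)$ at scale $h$. The function $G_hg$ is $(C/h)$-Lipschitz, so $|\la u_t,G_hg\ra|\le Ch^{-1}\|u_t\|_{-1}$. Finally $|G-G_h|\le Ch^\alpha$, so $|\la u_t,(G-G_h)g\ra|\le Ch^\alpha\|u_t\|$.
\end{proof}

\section{A cascade of scales -- proof of Theorem \ref{thm:peano}}\label{se:cascade}

\subsection{Definition of the drift}
We choose $s_1\in(s,d/2+\alpha-1)$, and then $p>2$ so close to $2$ that
\begin{equation}\label{eq:exponents}
2s_1+p<d+2\alpha,\qquad \frac{s_1}{s_1+p}>\frac s{s+2}.
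\end{equation}
The time scale, the mesh, the amplitude and the threshold of level $n$ are
\[
t_n=(3/4)^n,\qquad h_n=1/\lceil t_n^{-1/p}\rceil,\qquad A_n=t_n^{s_1/p},\qquad r_n=A_nt_n/10 .
\]
Note that $h_n\le t_n^{1/p}\le2h_n$. Let $\chi:\R\to[-1,1]$ be odd, non-decreasing and Lipschitz, with $\chi=0$ on $[-1,1]$ and $\chi=1$ on $[2,\infty)$. Given signs $e^n\in\{-1,1\}^{I_{h_n}}$, we write $\Psi_n=\Psi_{h_n,e^n}$ and define
\begin{equation}\label{eq:drift}
b(x,\mu)=\sum_{n\ge n_0}A_n\,\chi\Bigl(\frac{\la\mu,\Psi_{n+1}\ra}{r_{n+1}}\Bigr)\nabla\Psi_n(x).
\end{equation}
The signs and the integer $n_0$ will be chosen below.

By \eqref{eq:Psi}, the $n$th term has $\mathcal C^s$ norm at most $CA_nh_n^{-s}$. Its H\"older constant in $\mu$, for the exponent $s/(s+2)$, is at most $CA_nr_{n+1}^{-s/(s+2)}$. Both sequences decay geometrically, by $s_1>s$ and \eqref{eq:exponents}. So \eqref{eq:breg} holds for $n_0$ large, whatever the signs. We also take $n_0$ so large that $\sum_{n\ge n_0}A_n\|\nabla\Psi_n\|_\infty\le1$ and $2t_n\le h_n^2$ for $n\ge n_0$.

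\subsection{Approximating equations}
For $N>n_0$, we stop the cascade at level $N$ and put a constant input there:
\[
b^{N,\pm}(x,\mu)=\sum_{n=n_0}^{N-1}A_n\,\chi\Bigl(\frac{\la\mu,\Psi_{n+1}\ra}{r_{n+1}}\Bigr)\nabla\Psi_n(x)\pm A_N\nabla\Psi_N(x).
\]
We also mollify $b_0,\sigma,\sigma^0$ in $x$ at scale $1/N$. The mollified coefficients converge uniformly as $N\to\infty$. For $N$ large, they satisfy \HYP0 and \HYP1 with $2L$ in place of $L$, so that Section \ref{se:small} applies.

We take the $e^n$ to be independent families of random signs. We fix $N$ and one of the two symbols $\pm$. Given the signs, let $\mu$ be the flow of the solution with drift $b^{N,\pm}$, starting from $\Leb$. For $n_0\le n\le N$, set
\[
S_n(t)=\la\mu_t,\Psi_n\ra,\qquad
H_n(t)=\begin{cases}\chi(S_{n+1}(t)/r_{n+1}),&n<N,\\ \pm1,&n=N.\end{cases}
\]
Thus $b^{N,\pm}(\cdot,\mu_t)=\sum_{n}A_nH_n(t)\nabla\Psi_n$. We want to show that $\dot S_n=A_nH_n$ up to a small error, namely
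\[
\cE_n(t)=S_n(t)-A_n\int_0^tH_n(r)\,\ud r .
\]
To control the size of the drift, we stop if some level reaches its threshold too early:
\[
\tau=\inf\bigl\{t\ge0:\ t\le t_n/40\text{ and }|S_n(t)|\ge r_n\text{ for some }n\in\{n_0,\dots,N\}\bigr\}.
\]

\begin{Proposition}\label{prop:error}
There exist $C,\kappa>0$, independent of $n_0$ and $N$, such that
\[
\P\Bigl(\sup_{t\le2t_n\wedge\tau}|\cE_n(t)|>r_n/2\Bigr)\le Ct_n^\kappa,\qquad n_0\le n\le N .
\]
\end{Proposition}

\begin{proof}
\textit{First step.} Let $t<2t_n\wedge\tau$ and $m<N$. If $H_m(t)\ne0$, then $|S_{m+1}(t)|>r_{m+1}$, and so $t>t_{m+1}/40$. Hence $t_{m+1}<80\,t_n$, which forces $m\ge n-16$. It follows that
\[
\|b^{N,\pm}(\cdot,\mu_t)\|_\infty\le C\sum_{m\ge n-16}A_m\le CA_n .
\]
We write $\cE_n=\cE_n^1+\cE_n^2+\cE_n^3$, where
\begin{align*}
\cE_n^1(t)&=\la\bar\mu_t,\Psi_n\ra,\\
\cE_n^2(t)&=\la\mu_t-\bar\mu_t,\Psi_n\ra-\int_0^t\la\mu_r,b^{N,\pm}(\cdot,\mu_r)\cdot\nabla\Psi_n\ra\,\ud r,\\
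\cE_n^3(t)&=\sum_{m=n_0}^NA_m\int_0^tH_m(r)\bigl(\la\mu_r,\nabla\Psi_m\cdot\nabla\Psi_n\ra-\mathbf 1_{\{m=n\}}\bigr)\,\ud r .
\end{align*}
We apply Lemma \ref{lem:noise} to the first term. We apply Lemma \ref{lem:response}, conditionally on the signs, to the second one. With $T=2t_n$, and with suprema taken over $t\le T\wedge\tau\wedge\zeta$, this gives
\begin{equation}\label{eq:E12}
\frac{\E\sup|\cE_n^1|}{A_nt_n}\le Ct_n^{(d+2\alpha-2s_1-p)/(2p)},\qquad
\frac{\E\sup|\cE_n^2|}{A_nt_n}\le C\Bigl(\frac{\sqrt{t_n}}{h_n}+h_n^\alpha\Bigr).
\end{equation}

\textit{Second step.} Let $\Gamma_{mn}=\int\nabla\Psi_m\cdot\nabla\Psi_n$. We have $\Gamma_{nn}=1$. For $m\ne n$, averaging over $e^n$ gives
\[
\E[\Gamma_{mn}^2]=\sum_{i\in I_{h_n}}\E\Bigl[\Bigl(\int\nabla\Psi_m\cdot\nabla\psi_{h_n,i}\Bigr)^2\Bigr]\le Ch_n^d .
\]
For $m\ge n-16$, the function $\nabla\Psi_m\cdot\nabla\Psi_n$ is bounded by $C$ and is $(C/h_m)$-Lipschitz. With $\beta=\min(1,s_1/2)$, we deduce that
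\[
|\la\mu_r,\nabla\Psi_m\cdot\nabla\Psi_n\ra-\Gamma_{mn}|\le C\bigl(W_1(\mu_r,\Leb)/h_m\bigr)^\beta .
\]
Now $\E[W_1(\mu_r,\Leb)]\le C\sqrt r$, and $\sum_{m\ge n-16}A_mh_m^{-\beta}\le CA_nh_n^{-\beta}$ because $\beta<s_1$. Therefore
\begin{equation}\label{eq:E3}
\frac{\E\sup|\cE_n^3|}{A_nt_n}\le C\Bigl(h_n^{d/2}+\Bigl(\frac{\sqrt{t_n}}{h_n}\Bigr)^\beta\Bigr).
\end{equation}
By \eqref{eq:exponents} and $p>2$, the right-hand sides in \eqref{eq:E12} and \eqref{eq:E3} are bounded by a constant times a positive power of $t_n$. Markov's inequality and the bound $\P(\zeta\le2t_n)\le Ct_n$ complete the proof.
\end{proof}

We now fix $n_0$ so large that $C\sum_{n\ge n_0}t_n^\kappa\le\eta/2$.

\begin{Proposition}\label{prop:cascade}
With probability at least $1-\eta/2$,
\begin{equation}\label{eq:signal}
\pm S_n(t)\ge2r_n\qquad\text{for all }n\in\{n_0,\dots,N\}\text{ and }t\in[t_n,2t_n].
\end{equation}
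\end{Proposition}

\begin{proof}
We work on the event where $|\cE_n|\le r_n/2$ on $[0,2t_n\wedge\tau]$ for every $n$. By Proposition \ref{prop:error}, its probability is at least $1-\eta/2$.

If $\tau$ were finite, there would be an $n$ with $\tau\le t_n/40$ and
\[
r_n\le|S_n(\tau)|\le A_nt_n/40+r_n/2=3r_n/4 .
\]
So $\tau=\infty$. We prove by backward induction on $n$ the property
\[
(\mathcal I_n):\qquad \pm H_n\ge0\ \text{ on }[0,t_{n+1}],\qquad \pm H_n=1\ \text{ on }[t_{n+1},2t_{n+1}].
\]
It holds for $n=N$. Assume $(\mathcal I_n)$, and recall that $[t_{n+1},2t_{n+1}]=[3t_n/4,3t_n/2]$. Then $\pm\int_0^tH_n$ is non-negative for $t\le t_n$, and is at least $t_n/4$ for $t\in[t_n,3t_n/2]$. For $t\in[3t_n/2,2t_n]$, it is at least $3t_n/4-t_n/2=t_n/4$, because $|H_n|\le1$. Since $A_nt_n/4=5r_n/2$, we obtain
\[
\pm S_n\ge-r_n/2\ \text{ on }[0,t_n],\qquad \pm S_n\ge2r_n\ \text{ on }[t_n,2t_n].
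\]
This proves \eqref{eq:signal} at level $n$. If $n>n_0$, it also implies $(\mathcal I_{n-1})$, by the definition of $\chi$.
\end{proof}

\subsection{Conclusion}
The probabilities that \eqref{eq:signal} fails for $+$ and for $-$ add up to at most $\eta$. For each large $N$, we can therefore choose \emph{deterministic} signs, the same for $+$ and $-$, for which this is still true. Each level admits finitely many choices. Along a diagonal subsequence, the signs of each level are thus eventually independent of $N$. We use these limiting signs in \eqref{eq:drift}.

Since $\sum_nA_n<\infty$, both $b^{N,+}$ and $b^{N,-}$ converge uniformly to $b$ along the subsequence. By Lemma \ref{lem:limit} in the Appendix, the corresponding solutions converge in law, along a further subsequence, to two weak solutions of \eqref{eq:mkv}. Both have drift $b$ and start from $\Leb$. Call their flows $\mu^+$ and $\mu^-$.

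Every $t\in(0,2t_{n_0}]$ belongs to $[t_n,2t_n]$ for some $n\ge n_0$. The portmanteau theorem gives
\[
\P\bigl(\la\mu_t^+,\Psi_n\ra<2r_n\bigr)+\P\bigl(\la\mu_t^-,\Psi_n\ra>-2r_n\bigr)\le\eta .
\]
The laws of $\mu_t^+$ and $\mu_t^-$ thus differ by at least $1-\eta$ on the set $\{\nu:\la\nu,\Psi_n\ra>0\}$. This proves Theorem \ref{thm:peano}. \qed

\section{Smoothing rates -- proofs of Theorems \ref{thm:lower} and \ref{thm:upper}}\label{se:smoothing}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
\textit{First step: a cube of densities.} Let $1/h$ be an integer, $M=h^{-d}$ and $c_0=1/(2\|\Delta\psi\|_\infty)$. For $\theta\in[-1,1]^{I_h}$, let $\mu_\theta\in\cS$ be the measure with density $1-c_0h\Delta\Psi_{h,\theta}$. The linear interpolation $\rho$ between $\mu_\theta$ and $\mu_{\theta'}$ solves the continuity equation with the smooth velocity $c_0h\nabla\Psi_{h,\theta'-\theta}/\rho$. Hence
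\begin{equation}\label{eq:Winf}
W_\infty(\mu_\theta,\mu_{\theta'})\le Ch\max_i|\theta_i-\theta_i'| .
\end{equation}
An integration by parts gives $\la\mu_\theta,\psi_{h,i}\ra=c_0h^{d+1}\theta_i$. For $\nu\in\cP$, let $Y_i(\nu)$ be the point of $[-1,1]$ closest to $\la\nu,\psi_{h,i}\ra/(c_0h^{d+1})$. By \eqref{eq:Psi},
\begin{equation}\label{eq:decode}
\frac1M\sum_i|Y_i(\nu)-\theta_i|\le\frac1{c_0h}\max_{e\in\{-1,1\}^{I_h}}\la\nu-\mu_\theta,\Psi_{h,e}\ra\le\frac{C_1}hW_1(\nu,\mu_\theta).
\end{equation}
For $r$ small, we can choose $h\in[8C_1r,16C_1r]$. The left-hand side of \eqref{eq:decode} then has mean at most $1/8$ under $K(\mu_\theta,\cdot)$.

\smallskip
\textit{Second step: a random pair.} Define $\gamma$ by $\tanh\gamma=160M^{-1/2}$. For $r$ small, $\gamma\le1/16$ and $\gamma\le Ch^{d/2}$. Let $(V_i)$ be independent with density $1/(\pi\cosh v)$, and let $(e_i)$ be independent uniform signs, independent of $(V_i)$. Set
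\[
\theta_i=\tanh V_i,\qquad \theta_i'=\tanh(V_i+\gamma e_i).
\]
Then $|\theta_i-\theta_i'|\le\gamma$, so that $W_\infty(\mu_\theta,\mu_{\theta'})\le Cr^{1+d/2}$ by \eqref{eq:Winf}. Since $\E[\theta_i^2]=1/2$, we also have $\E[\theta_i'^2]\ge1/2-2\gamma\ge3/8$. Bayes' formula gives
\[
\E[e_i\,|\,V_i+\gamma e_i=v]=\frac{\cosh(v+\gamma)-\cosh(v-\gamma)}{\cosh(v+\gamma)+\cosh(v-\gamma)}=\tanh\gamma\,\tanh v .
\]
Given $\theta'$, the $e_i$ are therefore independent, with means $160M^{-1/2}\theta_i'$.

\smallskip
\textit{Third step: a test.} Given $(V,e)$, draw $\nu$ from $K(\mu_\theta,\cdot)$ and $\nu'$ from $K(\mu_{\theta'},\cdot)$. Consider the function $Z_e=M^{-1/2}\sum_ie_iY_i$ on $\cP$. As $\nu$ is independent of $e$, we have $\E[Z_e(\nu)^2]\le1$. Hence $\P(Z_e(\nu)\ge10)\le1/100$.

Let $\Theta=M^{-1}\sum_i\theta_i'Y_i(\nu')$. By the first two steps, $\E[\Theta]\ge3/8-1/8=1/4$. Since $\Theta\le1$, we deduce that $\P(\Theta\ge1/8)\ge1/7$. The variables $e$ and $\nu'$ are conditionally independent given $\theta'$. So, given $(\theta',\nu')$, the variable $Z_e(\nu')$ has mean $160\,\Theta$ and variance at most one. By Chebyshev's inequality,
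\[
\P(Z_e(\nu')\ge10)-\P(Z_e(\nu)\ge10)\ge\frac17\cdot\frac{99}{100}-\frac1{100}>\frac18 .
\]
For some realization of $(V,e)$, the measures $K(\mu_{\theta'},\cdot)$ and $K(\mu_\theta,\cdot)$ thus differ by at least $1/8$ on the set $\{Z_e\ge10\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
For the first claim, apply Theorem \ref{thm:lower} to $K=P_t$ and use $W_p\le W_\infty$. For the second one, let $U_\lambda=\int_0^\infty e^{-\lambda t}P_t\,\ud t$. The resolvent identity $U_\lambda=U_1(I-(\lambda-1)U_\lambda)$ shows that the H\"older constant of $U_\lambda\varphi$ is at most $C\|\varphi\|_\infty$, uniformly in $\lambda\ge1$. The Markov kernel $\lambda U_\lambda$ satisfies the assumption of Theorem \ref{thm:lower} with $r=C\lambda^{-1/2}$. Hence $1/8\le C\lambda^{1-\vartheta(d+2)/4}$ for all large $\lambda$.
\end{proof}

\subsection{A semigroup with the optimal rate}

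\begin{proof}[Proof of Theorem \ref{thm:upper}]
For $j\ge1$, let $N_j=2^{jd}$ if $d\ge3$, and $N_j=j^24^j$ if $d=2$. Given $J\ge1$, consider independent Poisson clocks of rates $4^j$, $1\le j\le J$. When clock $j$ rings, the current measure is replaced by the empirical measure of $N_j$ independent samples from it. Between rings, it follows the heat flow $\partial_t\mu=\frac12\Delta\mu$. We call $(P^J_t)$ the resulting semigroup. All the constants below are independent of $J$.

\smallskip
\textit{First step: the speed.} Convolving with the heat kernel and bounding $W_1$ by $\|\cdot\|_{-1}$, as in \cite{BL}, we get
\[
W_1(\mu,\nu)\le C2^{-j}+C\Bigl(\sum_{k\in\mathbb Z^d\setminus\{0\}}|k|^{-2}e^{-4^{-j}|k|^2}|\hat\mu(k)-\hat\nu(k)|^2\Bigr)^{1/2}.
\]
The sum of the weights is at most $C2^{j(d-2)}$ if $d\ge3$, and $Cj$ if $d=2$. In both cases it is at most $C/v_j$, where $v_j=\sum_{i\ge j}4^i/N_i$. For random measures, we deduce that
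\begin{equation}\label{eq:fourier}
\sup_k\E|\hat\mu(k)-\hat\nu(k)|^2\le4^{1-j}v_j\quad\Longrightarrow\quad\E[W_1(\mu,\nu)]\le C2^{-j}.
\end{equation}
A ring of clock $j$ changes each Fourier coefficient by a centered variable of variance at most $1/N_j\le4^{-j}v_j$. Its expected $W_1$ size is thus at most $C2^{-j}$. Suppose next that only the clocks $i\ge j$ are active, during a time $r\le4^{1-j}$. Each Fourier coefficient then has the mean given by the heat flow, and variance at most $rv_j$. The heat flow moves a measure by at most $C\sqrt r$. By \eqref{eq:fourier}, the expected displacement is again at most $C2^{-j}$.

For $t\le1$, choose $j$ with $4^{-j}<t\le4^{1-j}$, and condition on the rings of the clocks $i<j$ in $[0,t]$. The triangle inequality bounds the expected displacement by
\[
C2^{-j}\Bigl(1+\sum_{i<j}4^it\Bigr)+C\sum_{i<j}4^it\,2^{-i}\le C\sqrt t .
\]
For $t>1$ the bound is trivial. So \eqref{eq:speed} holds for $P^J$, on the whole of $\cP$.

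\smallskip
\textit{Second step: total variation.} Fix $t\le1/2$ and condition on all the clocks. Suppose that one of them rings in $[t/2,t]$. Let $j_*$ be the smallest index for which this happens, and let $T\in[t/2,t]$ be a ring of clock $j_*$.

Each point of a sample is obtained by choosing a point of the previous sample uniformly at random and adding an independent Brownian increment. The points of the first sample are independent draws from the initial measure, plus Brownian increments. Tracing back the $N_{j_*}$ points sampled at time $T$, we obtain a forest whose roots are at time $0$. The total lengths $L_i$ of its trees satisfy $\sum_iL_i\le N_{j_*}T$. The law of the forest does not depend on the initial measure. Given the forest, the positions of the roots are independent draws from the initial measure, and the edges carry independent Brownian motions.

To compare the initial measures $\mu$ and $\nu$, we use the same forest, and we draw the pairs of roots $(x_i,y_i)$ independently from a $W_2$-optimal coupling. Write $y_i=x_i+z_i$, with $z_i\in\R^d$ of minimal length. Adding the drift $z_i/T$ along every edge of the $i$th tree has the same effect on its leaves as moving its root from $x_i$ to $y_i$. By the Cameron--Martin formula, the relative entropy of this change is $\sum_iL_i|z_i|^2/(2T^2)$. Its mean is at most $N_{j_*}W_2(\mu,\nu)^2/t$. After time $T$, both processes follow the same transition kernel. By Pinsker's inequality and convexity,
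\[
\TV\bigl(P_t^J(\mu,\cdot),P^J_t(\nu,\cdot)\bigr)\le\frac{W_2(\mu,\nu)}{\sqrt t}\sum_{j=1}^J\sqrt{N_j}\,\P(j_*=j)+e^{-4^Jt/2}.
\]
For $j\ge2$, we have $\P(j_*=j)\le\exp(-4^{j-1}t/2)$. The sum is thus at most $Ct^{-d/4}$ if $d\ge3$, and $Ct^{-1/2}\log(1/t)$ if $d=2$.

\smallskip
\textit{Third step: the limit $J\to\infty$.} Run the dynamics on $\T^d\times\T^d$ from a coupling of $\mu$ and $\nu$, giving the same Brownian increment to both coordinates. The marginals are copies of the original process, and the expected transport cost is constant in time. Hence $P_t^J$ does not increase $W_1$-Lipschitz constants. For Lipschitz $\varphi$, the first step and the semigroup property also give $\|P^J_{t+r}\varphi-P_t^J\varphi\|_\infty\le C\,\mathrm{Lip}(\varphi)\sqrt r$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a subsequence along which $P_t^J\varphi$ converges for every continuous $\varphi$, uniformly on $\cP$ and locally uniformly in $t$. The limit is a Feller semigroup. The bounds of the first two steps pass to the limit, since both can be tested against continuous functions.
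\end{proof}

\section{Appendix}

\subsection{Proof of the energy inequality \eqref{eq:energy}}\label{app:energy}
We work under the assumptions of Section \ref{se:small}, with $\sigma\sigma^\dagger\ge L^{-1}I_d$.

\smallskip
\textit{First step: densities.} A stochastic differential equation whose adapted coefficients have bounded $x$-derivatives of all orders generates a flow of diffeomorphisms, see \cite[Chapter 4]{Ku}. We apply this to \eqref{eq:mkv} with $\mu$ frozen. The logarithm of the Jacobian $J_t(x)$ is an It\^o process with bounded coefficients. The image of $\Leb$ by the flow has a density whose squared $L^2$ norm is $\int J_t(x)^{-1}\ud x$, and the mean of this integral is bounded for $t\le1$. The conditional expectation of this density given $B^0$ is $\rho_t$, which is therefore square integrable. The same argument applies to $\bar\rho$.

\smallskip
\textit{Second step: a commutator estimate.} Let $R_j=\partial_j(-\Delta)^{-1/2}$, extended by zero on constants, and $R=(R_1,\dots,R_d)$. Each $R_j$ is antisymmetric, $\|Ru\|=\|u\|$ for $u$ of mean zero, and $\|\dv v\|_{-1}=\|R\cdot v\|$. Let $G$ be $a(\cdot,\mu)$ or $\sigma^0(\cdot,\mu)$. We claim that, for every $\varepsilon>0$ and every $u$ of mean zero,
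\begin{equation}\label{eq:comm}
\|R_j(Gu)-GR_ju\|\le\varepsilon\|u\|+C_\varepsilon\|u\|_{-1},
\end{equation}
where $C_\varepsilon$ depends only on $\varepsilon,d,\alpha,L$. Indeed, by \HYP0, $G$ is uniformly within $\varepsilon/2$ of a Fej\'er mean whose degree and coefficients are bounded in terms of these parameters. The remainder contributes at most $\varepsilon\|u\|$. For a single mode $e^{2\pi\mathrm i\,q\cdot x}$, the commutator is bounded by $C|q|\,\|u\|_{-1}$, because the symbol $m$ of $R_j$ satisfies $|m(k+q)-m(k)|\le2|q|/|k|$ for $k\ne0$.

\smallskip
\textit{Third step: coercivity.} In the next display, $\simeq$ denotes equality up to an error at most $\varepsilon\|u\|^2+C_\varepsilon\|u\|_{-1}^2$, with $\varepsilon>0$ arbitrary. By \eqref{eq:comm},
\begin{gather*}
\sum_{i,j}\la a_{ij}u,R_iR_ju\ra=-\sum_{i,j}\la R_i(a_{ij}u),R_ju\ra\simeq-\|\sigma^\dagger Ru\|^2-\sum_k\|\sigma_k^0\cdot Ru\|^2,\\
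\sum_k\|R\cdot(\sigma^0_ku)\|^2\simeq\sum_k\|\sigma_k^0\cdot Ru\|^2 .
\end{gather*}
When the two lines are added, the common noise cancels, and we get
\begin{equation}\label{eq:garding}
\sum_{i,j}\la a_{ij}u,R_iR_ju\ra+\sum_k\|R\cdot(\sigma^0_ku)\|^2\le-\frac1{2L}\|u\|^2+C\|u\|_{-1}^2 .
\end{equation}

\smallskip
\textit{Last step.} We use the It\^o formula of Krylov and Rozovskii \cite{KR} for a Gelfand triple $V\subset H\subset V^*$. It concerns an It\^o process that starts in $H$ and is square integrable in $V$, whose drift is square integrable in $V^*$, and whose martingale part is square integrable in $H$. Such a process is continuous in $H$, and its squared $H$ norm obeys the usual formula. We take $V=L^2$, $H=H^{-1}$ and $V^*=H^{-2}$, all restricted to mean zero. For \eqref{eq:lin}, we obtain
\[
\ud\|u\|_{-1}^2=\Bigl[\sum_{i,j}\la a_{ij}u+F_{ij},R_iR_ju\ra+2\la f,\nabla(-\Delta)^{-1}u\ra+\sum_k\|R\cdot(\sigma^0_ku+g_k)\|^2\Bigr]\ud t+\ud M .
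\]
The terms containing $F$ or $g$ are bounded by $C\|u\|(\|F\|+\|g\|)+\|g\|^2$. Together with \eqref{eq:garding} and Young's inequality, this gives \eqref{eq:energy} with $\lambda=1/(8L)$. \qed

\subsection{Stability of weak solutions}

\begin{Lemma}\label{lem:limit}
Let $(b^N,b_0^N,\sigma^N,\sigma^{0,N})$ be Lipschitz coefficients that converge uniformly on $\T^d\times\cP$ to $(b,b_0,\sigma,\sigma^0)$. Let $(X^N,\mu^N,B,B^0)$ be the corresponding strong solutions, with $X_0\sim\Leb$. Their laws are tight, and every limit point is the law of a weak solution of \eqref{eq:mkv}.
\end{Lemma}

\begin{proof}
We lift $X^N$ to $\R^d$, with $X_0\in[0,1]^d$. The coefficients are uniformly bounded, so, for $|t-r|\le1$,
\[
\E[W_1(\mu_t^N,\mu_r^N)^4]\le\E|X_t^N-X_r^N|^4\le C|t-r|^2 .
\]
Since $\cP$ is compact, Kolmogorov's criterion gives tightness. Let $(X,\mu,B,B^0)$ be a limit point, with its natural filtration.

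Independence is preserved by convergence in law. This gives (i) and (ii) in Definition \ref{def:weak}. Property (iii) is obtained by passing to the limit in
\[
\E\bigl[f(X^N_t)\,\Phi(B^0,\mu^N)\bigr]=\E\bigl[\la\mu_t^N,f\ra\,\Phi(B^0,\mu^N)\bigr],
\]
for bounded continuous $f$ and $\Phi$.

For (iv), note that the integrands in the equation converge in law, as continuous processes, jointly with the solutions. Stochastic integrals of such adapted integrands against finitely many Brownian motions then converge jointly as well, see \cite[Theorem 2.2]{KP}. Finally, $\sigma^0$ has compact range in $\ell^2(\mathbb N;\R^d)$, and the convergence of $\sigma^{0,N}$ is uniform. Hence
\[
\lim_{k_0\to\infty}\ \limsup_{N\to\infty}\ \sup_{x,\mu}\sum_{k>k_0}|\sigma_k^{0,N}(x,\mu)|^2=0 .
\]
By Doob's inequality, the remaining stochastic integrals are negligible, and (iv) follows.
\end{proof}

\end{document}
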